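# A short proof of state evolution for rank-one matrix estimation, by averaging out one row

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher and Rangan showed that their message passing algorithm for a rank-one matrix in Gaussian noise is asymptotically described by a scalar recursion. Their proof rests on the state evolution theorem of Bayati and Montanari. We give a short direct proof of the full result. Before multiplying an iterate by a row of the noise matrix, we average the iterate over that row. The resulting field is exactly Gaussian given the other rows, and the Onsager correction comes from one application of the chain rule. The proof needs no conditioning on past iterates, no covariances between different times, and no non-degeneracy assumption.

## 1. The theorem

For an array $z=(z_i)_{i\le N}$ of points of $\mathbb R^d$, write $\langle\psi(z)\rangle=N^{-1}\sum_i\psi(z_i)$. A function $\psi$ is *pseudo-Lipschitz* (of order 2) if
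$$|\psi(z)-\psi(z')|\le L(1+|z|+|z'|)\,|z-z'|.$$
A sequence of arrays *converges empirically* to a square-integrable random vector $\xi$, written $z\Rightarrow\xi$, if $\langle\psi(z)\rangle\to\mathbb E\psi(\xi)$ for every pseudo-Lipschitz $\psi$.

Let $A=u_0v_0^{\mathsf T}+\sqrt m\,W\in\mathbb R^{m\times n}$. The IterFac algorithm of [1] starts from $u(0)\in\mathbb R^m$, $v(0)\in\mathbb R^n$ and $\mu_u(0)=0$, and computes
$$
\begin{aligned}
p(t)&=\tfrac1mAv(t)+\mu_u(t)u(t), & u(t+1)&=G_u(p(t),\lambda_u(t)),\\
q(t)&=\tfrac1mA^{\mathsf T}u(t+1)+\mu_v(t)v(t), & v(t+1)&=G_v(q(t),\lambda_v(t)).
\end{aligned}
$$
The functions $G_u,G_v$ act coordinatewise, and a prime denotes their derivative in the first argument. The Onsager coefficients and the adaptive parameters are
$$
\mu_v(t)=-\frac\tau m\sum_{i=1}^mG_u'(p_i(t),\lambda_u(t)),\qquad
\mu_u(t+1)=-\frac\tau m\sum_{j=1}^nG_v'(q_j(t),\lambda_v(t)),
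$$
$$
\lambda_u(t)=\langle\phi_u(t,v_0,v(t))\rangle,\qquad
\lambda_v(t)=\langle\phi_v(t,u_0,u(t+1))\rangle .
$$

We assume the following as $n\to\infty$.

* **(A1)** $n/m\to\beta\in(0,\infty)$, and $W$ has i.i.d. $N(0,\tau)$ entries with $\tau>0$.
* **(A2)** $(u_0,u(0))\Rightarrow(U_0,U(0))$ and $(v_0,v(0))\Rightarrow(V_0,V(0))$. These data are either deterministic, or independent of $W$ for each $n$ and almost surely convergent.
* **(A3)** $G_u,G_v,G_u',G_v'$ are jointly continuous. The derivatives $G_u',G_v'$ are bounded on $\mathbb R\times K$ for each compact set $K$ of parameters.
* **(A4)** The possibly vector-valued functions $\phi_u(t,\cdot)$ and $\phi_v(t,\cdot)$ are pseudo-Lipschitz.

Let $Z\sim N(0,1)$ be independent of $U_0$ and $V_0$. The *state evolution* defines the laws of $(U_0,U(t))$ and $(V_0,V(t))$ by
$$
\begin{aligned}
U(t+1)&=G_u\Big(\beta\,\mathbb E[V_0V(t)]\,U_0+\sqrt{\beta\tau\,\mathbb E[V(t)^2]}\,Z,\ \ \mathbb E\phi_u(t,V_0,V(t))\Big),\\
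V(t+1)&=G_v\Big(\mathbb E[U_0U(t+1)]\,V_0+\sqrt{\tau\,\mathbb E[U(t+1)^2]}\,Z,\ \ \mathbb E\phi_v(t,U_0,U(t+1))\Big).
\end{aligned}
$$

**Theorem.** *Under (A1)–(A4), almost surely, for every $t\ge0$,*
$$(u_0,u(t))\Rightarrow(U_0,U(t))\qquad\text{and}\qquad(v_0,v(t))\Rightarrow(V_0,V(t)).$$

This contains the main theorem of [1, §4.1]. There, $G$ and $G'$ are assumed Lipschitz in $p$ with a constant continuous in $\lambda$, and continuous in $\lambda$ uniformly in $p$. These conditions imply (A3). Condition (A3) is strictly weaker: for example, it admits the linear rule $G(p,\lambda)=\lambda p$.

The independence in (A2) is implicit in [1]. The formula for $\mu_u(t+1)$ is the one used in the appendix of [1]; the algorithm listing there misprints $G_v$ as $G_u$.

## 2. Earlier proofs, and what is new

The proof in [1] is a reduction to the theorem of Bayati and Montanari [2], which contains the difficulty. The main known routes to theorems of that kind are as follows.

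* **Conditioning.** This method is due to Bolthausen [3] and was developed in [2, 4, 5]. It computes the law of the matrix given all past iterates. One tracks the joint law of the whole history and inverts its Gram matrices. Singular limits require an extra assumption or an extra argument.
* **Coupling.** Reeves [6] gives the simplest self-contained proof I know. He applies Gram–Schmidt along a comparison trajectory and couples the two processes through the Cholesky factor of the covariance matrix across times. His bounds are stated for symmetric matrices and assume that this covariance is positive definite. In the present theorem it can be singular, for example when $v(0)=0$.
* **Cavity methods.** Chen and Tang [7] delete a new row at each step, and compare the resulting iteration with the algorithm by a combinatorial second-moment computation. Bao, Han and Xu [8] delete one row throughout, and must estimate the traces of a recursively defined family of matrix polynomials. Dandi, Gamarnik, Pernice and Zdeborová [9] formalize the dynamical cavity method for general first-order algorithms.
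* **Stein's method.** Gufler, Schertzer and Schmidt [10] treat the TAP iteration, using bounds on derivatives of all orders.
* **Moments.** The proofs in [11, 12] expand polynomial iterations in trees or diagrams.

Several of these works prove more than the theorem above, such as joint laws across times, finite-sample bounds or universality. No improvement of those results is claimed.

**What is new** is the proof. Its key, which I have not found in the literature, is the auxiliary iteration (3), in which a row is *averaged out* rather than deleted. This gives the exact derivative formula (4), which replaces the Gram matrix algebra, trace estimates and combinatorics of the proofs above. The probabilistic induction carries only one variance and one bound on first derivatives. Nothing is inverted, so degenerate cases need no separate treatment.

The other ideas have precedents. Comparing the algorithm with a more tractable process is the strategy of [4, 6, 7]. The reading of the Onsager term as a divergence appears in [10]. The identity behind Lemma 1(c) is the Skorokhod isometry, or second-order Stein formula [13], which Bellec and Zhang [14] use for normal approximation. The last step is a continuity argument like the one used for adaptive parameters in [1].

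## 3. Tools

Throughout, $|\cdot|$ is the Euclidean norm, which for matrices is the Frobenius norm.

### Textbook facts

Empirical convergence is equivalent to weak convergence of the empirical measures together with convergence of their second moments [15, Definition 6.8 and Theorem 6.9]. We use the following properties.

* **(E1)** It suffices to test the countable family $\mathcal T$ consisting of $|z|^2$, $\cos(\omega\cdot z)$ and $\sin(\omega\cdot z)$ for $\omega\in\mathbb Q^d$. Convergence then holds for all continuous test functions of at most quadratic growth. In particular, Lipschitz maps preserve empirical convergence.
* **(E2)** If $z\Rightarrow\xi$ and $\langle|z-z'|^2\rangle\to0$, then $z'\Rightarrow\xi$. Indeed, for pseudo-Lipschitz $\psi$, Cauchy–Schwarz gives
$$|\langle\psi(z)\rangle-\langle\psi(z')\rangle|\le C\,\langle1+|z|^2+|z'|^2\rangle^{1/2}\langle|z-z'|^2\rangle^{1/2}.$$

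We also use three facts about a standard Gaussian vector $a$ and an $m\times n$ standard Gaussian matrix $M$. Here $s>0$.

* **(G1)** Poincaré inequality: $\operatorname{Var}f(a)\le\mathbb E|\nabla f(a)|^2$ for $f\in C^1$ [16, Theorem 3.20].
* **(G2)** Concentration: if $\mathbb P(a\in\mathcal G)\ge\frac12$, then $\mathbb P(\operatorname{dist}(a,\mathcal G)>s)\le e^{-s^2/2}$ [16, §10.4].
* **(G3)** $\mathbb P(\|M\|_{\rm op}>\sqrt m+\sqrt n+s)\le e^{-s^2/2}$ [17, Theorem II.13].

### Three consequences of the Poincaré inequality

Let $a_1,\dots,a_N\in\mathbb R^d$ be the rows of a standard Gaussian matrix $(a_{ij})$. Let $\mathbb E_i$ integrate out $a_i$ with the other rows fixed, and put
$$D_i=I-\mathbb E_i,\qquad \partial_{ij}=\partial/\partial a_{ij}.$$
For a scalar- or vector-valued function $F$ of the matrix, $|\nabla F|^2$ is the sum of the squares of all its first partial derivatives. The part of this sum coming from row $i$ is $|\nabla_iF|^2$.

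Call $F$ *regular* if it is $C^1$ and both $F$ and $\nabla F$ grow at most polynomially. The operator $\mathbb E_i$ preserves regularity and commutes with derivatives in the other rows.

**Lemma 1.** *Let $F$ be regular and vector-valued, with values in $\mathbb R^d$ in part (c). Let $f_1,\dots,f_N$ be regular and scalar. Then*

$$\text{(a)}\qquad \sum_i\mathbb E|D_iF|^2\le\mathbb E|\nabla F|^2,$$

$$\text{(b)}\qquad \mathbb E\Big(\sum_iD_if_i\Big)^2\le\sum_i\mathbb E|\nabla f_i|^2,$$

$$\text{(c)}\qquad \sum_i\mathbb E\Big(a_i\cdot D_iF-\sum_j\partial_{ij}F_j\Big)^2\le2\,\mathbb E|\nabla F|^2.$$

*Proof.* (a) Applying (G1) in row $i$ gives $\mathbb E|D_iF|^2\le\mathbb E|\nabla_iF|^2$. Sum over $i$.

(b) The $D_i$ are commuting orthogonal projections in $L^2$, so
$$\mathbb E[D_if_i\,D_lf_l]=\mathbb E[D_lf_i\,D_if_l]\le\tfrac12\mathbb E(D_lf_i)^2+\tfrac12\mathbb E(D_if_l)^2.$$
Sum over $i$ and $l$, and use (a).

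(c) Fix $i$. Put $H=D_iF$ and $\delta_jf=a_{ij}f-\partial_{ij}f$. Since $\partial_{ij}H=\partial_{ij}F$, the expression in parentheses equals $\sum_j\delta_jH_j$. By Gaussian integration by parts, $\delta_j$ is the adjoint of $\partial_{ij}$. Also $\partial_{il}\delta_j=\mathbf 1_{j=l}+\delta_j\partial_{il}$. For smooth $H$ these two facts give
$$\mathbb E[\delta_jH_j\,\delta_lH_l]=\mathbf 1_{j=l}\,\mathbb EH_j^2+\mathbb E[\partial_{il}H_j\,\partial_{ij}H_l].$$
The identity extends to regular $H$ by mollification and dominated convergence. Summing over $j,l$ and using Cauchy–Schwarz,
$$\mathbb E\Big(\sum_j\delta_jH_j\Big)^2\le\mathbb E|D_iF|^2+\mathbb E|\nabla_iF|^2.$$
Sum over $i$ and use (a). ∎

## 4. The averaged iteration

Until the last paragraph of Section 5, the data in (A2) are deterministic.

### One recursion for both half-steps

Put $M=W/\sqrt\tau$ and $\kappa=\sqrt{\tau/m}$. Set $x^{-1}=u(0)$, and number the half-steps by $k\ge0$ as follows.

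| $k$ | $x^k$ | $\theta^k$ | $y^k$ | $M_k$ | $G_k$ | $\phi_k$ | $c_k$ | $N_k$ | $\rho_k$ |
|---|---|---|---|---|---|---|---|---|---|
| $2t$ | $v(t)$ | $v_0$ | $p(t)$ | $M$ | $G_u$ | $\phi_u(t,\cdot)$ | $-\mu_u(t)$ | $n$ | $\beta$ |
| $2t+1$ | $u(t+1)$ | $u_0$ | $q(t)$ | $M^{\mathsf T}$ | $G_v$ | $\phi_v(t,\cdot)$ | $-\mu_v(t)$ | $m$ | $1$ |

Thus $x^k,\theta^k\in\mathbb R^{N_k}$, $N_k/m\to\rho_k$ and $c_0=0$. The algorithm reads
$$
\begin{aligned}
y^k&=\frac{\theta^k\cdot x^k}{m}\,\theta^{k+1}+\kappa M_kx^k-c_kx^{k-1}, &\qquad \lambda_k&=\langle\phi_k(\theta^k,x^k)\rangle,\\
x^{k+1}&=G_k(y^k,\lambda_k), & c_{k+1}&=\kappa^2\sum_iG_k'(y_i^k,\lambda_k).
\end{aligned}\tag{1}
$$

Let $(\Theta_k,X_k)$ be the claimed limit of $(\theta^k,x^k)$, and define
$$\gamma_k=\rho_k\,\mathbb E[\Theta_kX_k],\qquad \sigma_k=\sqrt{\tau\rho_k\,\mathbb E[X_k^2]},\qquad \bar\lambda_k=\mathbb E\phi_k(\Theta_k,X_k),\qquad g_k=G_k(\cdot,\bar\lambda_k).$$
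By (A3), $g_k$ is $C^1$ with bounded derivative. The state evolution reads
$$Y_k=\gamma_k\Theta_{k+1}+\sigma_kZ,\qquad X_{k+1}=g_k(Y_k).\tag{2}$$

### Definition

At step $k$, we use the notation $a_i$, $a_{ij}$, $\mathbb E_i$, $D_i$, $\partial_{ij}$ of Section 3 for the matrix $M_k$. Start from $\hat x^{-1}=x^{-1}$, $\hat x^0=x^0$ and $\hat c_0=0$, and define
$$
\boxed{\,h_i^k=\kappa\,a_i\cdot\mathbb E_i\hat x^k\,},\qquad
\hat y^k=\gamma_k\theta^{k+1}+h^k,\qquad
\hat x^{k+1}=g_k(\hat y^k).\tag{3}
$$
By induction, these are regular functions of $M$. Also put $\hat c_{k+1}=\kappa^2\sum_ig_k'(\hat y_i^k)$, which is bounded uniformly in $n$ and $M$.

We show that this iteration has controlled derivatives (Lemma 2), nearly satisfies the Onsager-corrected recursion (Lemma 3), and follows the state evolution (Lemma 4). Constants $C$ may depend on $k$ and on a test function, but not on $n$ or on a coordinate index.

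**Lemma 2.** *Write $Q(F)=|F|^2+|\nabla F|^2$. For every $k\ge0$,*
$$\mathbb E[Q(\hat x^k)^2]\le Cn^2\qquad\text{and}\qquad\max_i\mathbb E[Q(h_i^k)^2]\le C.$$
*In particular, $\mathbb E|\nabla\hat x^k|^2\le Cn$.*

*Proof.* The first bound holds for $k=0$ by (A2). Assume it for $k$, fix $i$, and put $w=\mathbb E_i\hat x^k$. Since $w$ does not depend on $a_i$,
$$Q(h_i^k)=\kappa^2\big(|w|^2+|\zeta|^2\big),\qquad\text{where }\ \zeta=\sum_ja_{ij}\,(w_j,\nabla w_j).$$
Given the other rows, $\zeta$ is a centred Gaussian vector with $\mathbb E_i|\zeta|^2=Q(w)$, so $\mathbb E_i|\zeta|^4\le3Q(w)^2$. By Jensen's inequality, $Q(w)\le\mathbb E_iQ(\hat x^k)$. Hence
$$\mathbb E[Q(h_i^k)^2]\le6\kappa^4\,\mathbb E[Q(\hat x^k)^2]\le C.$$
Since $g_k'$ is bounded,
$$Q(\hat x^{k+1})\le C\sum_i\big(1+(\theta_i^{k+1})^2+Q(h_i^k)\big).$$
The triangle inequality in $L^2$ now gives the first bound for $k+1$. ∎

**Lemma 3 (the Onsager term).** *For every $k\ge 0$, the residual*
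$$r^k=\kappa M_k\hat x^k-\hat c_k\hat x^{k-1}-h^k$$
*satisfies $\mathbb E|r^k|^2\le C$.*

*Proof.* We have $r^0=0$, so let $k\ge1$. Let $\mathbb E^j$ integrate out column $j$ of $M_k$, which is row $j$ of $M_{k-1}$, and put $D^j=I-\mathbb E^j$. By (3),
$$\hat x_j^k=g_{k-1}\Big(\gamma_{k-1}\theta_j^k+\kappa\sum_ia_{ij}\,\mathbb E^j\hat x_i^{k-1}\Big).$$
The vector $\mathbb E^j\hat x^{k-1}$ does not depend on column $j$. So, with $b_j=g_{k-1}'(\hat y_j^{k-1})$, the chain rule gives exactly
$$\partial_{ij}\hat x_j^k=\kappa\,b_j\,\mathbb E^j\hat x_i^{k-1}.\tag{4}$$
By definition, $r_i^k=\kappa\,a_i\cdot D_i\hat x^k-\kappa^2\sum_jb_j\hat x_i^{k-1}$. Using (4), this becomes
$$r_i^k=\kappa\Big(a_i\cdot D_i\hat x^k-\sum_j\partial_{ij}\hat x_j^k\Big)-\kappa^2\sum_jb_j\,D^j\hat x_i^{k-1}.$$
Square and sum over $i$. For the first term use Lemma 1(c). For the second use Cauchy–Schwarz in $j$, followed by Lemma 1(a) for columns. This gives
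$$\mathbb E|r^k|^2\le4\kappa^2\,\mathbb E|\nabla\hat x^k|^2+2\kappa^4N_k\,\|g_{k-1}'\|_\infty^2\,\mathbb E|\nabla\hat x^{k-1}|^2.$$
The right side is bounded by Lemma 2, because $\kappa^2=O(1/n)$. ∎

**Lemma 4 (the fields are Gaussian).** *For every $k\ge0$ and every pseudo-Lipschitz $\psi\in C^1(\mathbb R^2)$,*
$$\langle\psi(\theta^{k+1},h^k)\rangle\to\mathbb E\psi(\Theta_{k+1},\sigma_kZ)\qquad\text{in probability.}$$

*Proof.* We use induction on $k$. First, $\kappa|\hat x^k|\to\sigma_k$ in probability. For $k=0$ this follows from (A2). For $k\ge1$ it follows from the case $k-1$, applied to the test function $(\theta,h)\mapsto g_{k-1}(\gamma_{k-1}\theta+h)^2$.

Write $\theta=\theta^{k+1}$, $N=N_{k+1}$ and $f_i=\psi(\theta_i,h_i^k)$. By Lemma 2,
$$\mathbb E|\nabla f_i|^2\le C\,\mathbb E\big[(1+\theta_i^2+(h_i^k)^2)\,|\nabla h_i^k|^2\big]\le C(1+\theta_i^2).$$
Lemma 1(b) therefore gives
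$$\mathbb E\Big(\frac1N\sum_i(f_i-\mathbb E_if_i)\Big)^2\le\frac Cn.$$
It remains to find the limit of $N^{-1}\sum_i\mathbb E_if_i$.

Given the other rows, $h_i^k$ is exactly $N(0,s_i^2)$, where $s_i=\kappa|\mathbb E_i\hat x^k|$. Thus $\mathbb E_if_i=\Psi(\theta_i,s_i)$, where the function $\Psi(\theta,s)=\mathbb E\psi(\theta,sZ)$ is pseudo-Lipschitz. By Lemmas 1(a) and 2,
$$\mathbb E\sum_i\big(s_i-\kappa|\hat x^k|\big)^2\le\kappa^2\sum_i\mathbb E|D_i\hat x^k|^2\le C.$$
Hence $\langle(s-\sigma_k)^2\rangle\to0$ in probability. The inequality in (E2) then gives $\langle\Psi(\theta,s)\rangle-\langle\Psi(\theta,\sigma_k)\rangle\to0$ in probability. Finally, by (A2),
$$\langle\Psi(\theta,\sigma_k)\rangle\to\mathbb E\Psi(\Theta_{k+1},\sigma_k)=\mathbb E\psi(\Theta_{k+1},\sigma_kZ).\qquad ∎$$

## 5. Proof of the theorem

For sequences of vectors, write $x\approx x'$ if $|x-x'|=o(\sqrt n)$.

### Step 1. Almost surely, a good matrix lies near $M$

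Consider the countably many errors
$$\frac{|r^k|}{\sqrt n},\qquad\langle\psi(\theta^{k+1},h^k)\rangle-\mathbb E\psi(\Theta_{k+1},\sigma_kZ)\qquad(k\ge0,\ \psi\in\mathcal T).$$
List them as $e_1,e_2,\dots$, in an order independent of $n$, and put
$$\Delta_n=\sum_l2^{-l}\min(1,|e_l|).$$
This is a continuous function of $M$. Lemmas 3 and 4 give $\mathbb E\Delta_n\to0$.

By Markov's inequality, the closed set $\mathcal G_n=\{\Delta_n\le2\,\mathbb E\Delta_n\}$ has probability at least $\frac12$. So (G2) gives
$$\mathbb P\big(\operatorname{dist}(M,\mathcal G_n)>n^{1/4}\big)\le e^{-\sqrt n/2}.\tag{5}$$
Let $M'$ be a point of $\mathcal G_n$ nearest to $M$. By (5), (G3) and the Borel–Cantelli lemma, almost surely
$$\kappa\|M-M'\|_{\rm op}\to0\qquad\text{and}\qquad\kappa\|M\|_{\rm op}=O(1).\tag{6}$$

Fix a realization for which (6) holds. From now on, **evaluate the functions $h^k,\hat y^k,\hat x^k,\hat c_k,r^k$ at $M'$**, while the algorithm (1) still runs on $M$.

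Since $\Delta_n(M')\to0$, every listed error tends to zero. By (E1), $(\theta^{k+1},h^k)\Rightarrow(\Theta_{k+1},\sigma_kZ)$. Together with (2), (3) and (A2), this gives, for all $k\ge0$,
$$\hat y^k\Rightarrow Y_k,\qquad(\theta^k,\hat x^k)\Rightarrow(\Theta_k,X_k).\tag{7}$$
In particular $|\hat x^k|=O(\sqrt n)$, and this also holds for $k=-1$ by (A2). By (6) we may therefore replace $M'_k\hat x^k$ with $M_k\hat x^k$ in the relation $r^k\approx0$, which yields
$$\kappa M_k\hat x^k-\hat c_k\hat x^{k-1}\approx h^k.\tag{8}$$

### Step 2. The algorithm follows the averaged iteration

This step is deterministic. We prove by induction on $k$ that
$$x^{k-1}\approx\hat x^{k-1},\qquad x^k\approx\hat x^k,\qquad c_k-\hat c_k\to0.\tag{9}$$
For $k=0$ all three differences are zero.

Assume (9) for $k$. By (7) and (E2),
$$(\theta^k,x^k)\Rightarrow(\Theta_k,X_k).\tag{10}$$
Hence $\lambda_k\to\bar\lambda_k$ and $\theta^k\cdot x^k/m\to\gamma_k$. Using (1), (6) and (9), and then (8), we get
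$$y^k\approx\gamma_k\theta^{k+1}+\kappa M_k\hat x^k-\hat c_k\hat x^{k-1}\approx\gamma_k\theta^{k+1}+h^k=\hat y^k.$$
By (7) and (E2), the array $(y_i^k,\hat y_i^k,\lambda_k)_i$ therefore converges empirically to $(Y_k,Y_k,\bar\lambda_k)$. Test it against the two functions
$$\big(G_k(y,\lambda)-g_k(\hat y)\big)^2\qquad\text{and}\qquad G_k'(y,\lambda)-g_k'(\hat y),$$
each multiplied by a continuous, compactly supported cutoff in $\lambda$ that equals 1 near $\bar\lambda_k$. By (A3), the products are continuous and of at most quadratic growth. They vanish at $(Y_k,Y_k,\bar\lambda_k)$, so their averages tend to zero by (E1).

The first limit says that $x^{k+1}\approx\hat x^{k+1}$. The second gives $c_{k+1}-\hat c_{k+1}\to0$. This proves (9), and hence (10), for every $k\ge 0$. Together with the assumed convergence of $(u_0,u(0))$, this is the theorem for deterministic data.

### Random data

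Define $\Delta_n$ and $\mathcal G_n$ as above for each fixed value of the data, with expectations over $M$ only. The function $\Delta_n$ is jointly continuous in the data and $M$, so the event in (5) is measurable. The bound (5) holds for every value of the data. By independence it holds unconditionally, so (6) still holds almost surely. The rest of the argument applies to every realization for which (6) holds and the data converge. ∎

## References

1. A. K. Fletcher and S. Rangan, *Iterative reconstruction of rank-one matrices in noise*, Inf. Inference 7 (2018); arXiv:1202.2759.
2. M. Bayati and A. Montanari, *The dynamics of message passing on dense graphs, with applications to compressed sensing*, IEEE Trans. Inform. Theory 57 (2011).
3. E. Bolthausen, *An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model*, Comm. Math. Phys. 325 (2014).
4. R. Berthier, A. Montanari and P.-M. Nguyen, *State evolution for approximate message passing with non-separable functions*, Inf. Inference 9 (2020).
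5. O. Y. Feng, R. Venkataramanan, C. Rush and R. J. Samworth, *A unifying tutorial on approximate message passing*, Found. Trends Mach. Learn. 15 (2022).
6. G. Reeves, *Dimension-free bounds for generalized first-order methods via Gaussian coupling*, arXiv:2508.10782.
7. W.-K. Chen and S. Tang, *On convergence of the cavity and Bolthausen's TAP iterations to the local magnetization*, arXiv:2011.00495.
8. Z. Bao, Q. Han and X. Xu, *A leave-one-out approach to approximate message passing*, arXiv:2312.05911.
9. Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborová, *Rigorous asymptotics for first-order algorithms through the dynamical cavity method*, arXiv:2603.14573.
10. S. Gufler, A. Schertzer and M. A. Schmidt, *AMP algorithms and Stein's method: understanding TAP equations with a new method*, arXiv:2311.11924.
11. M. Bayati, M. Lelarge and A. Montanari, *Universality in polytope phase transitions and message passing algorithms*, Ann. Appl. Probab. 25 (2015).
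12. C. Jones and L. Pesenti, *Fourier analysis of iterative algorithms*, arXiv:2404.07881.
13. C. Stein, *Estimation of the mean of a multivariate normal distribution*, Ann. Statist. 9 (1981).
14. P. C. Bellec and C.-H. Zhang, *De-biasing convex regularized estimators and interval estimation in linear models*, arXiv:1912.11943.
15. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
16. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
17. K. R. Davidson and S. J. Szarek, *Local operator theory, random matrices and Banach spaces*, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001.
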